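\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\htt}{\operatorname{ht}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}
\title[The optimal exponent in character bounds]{Bounds for Characters of the Symmetric Group: The Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ and all large $n$, we determine the least $\alpha$ such that $|\chi(\sigma)|\le\chi(1)^\alpha$ for all irreducible characters $\chi$ of $S_n$ and all permutations $\sigma$ with $k$ cycles. For $4\le k<n$ it is exactly $\log(k-2)/\log(n-1)$. This removes the error terms and the restrictions on $k$ from bounds of Larsen--Shalev, Lifshitz--Marmor and Teyssier--Th\'evenin. We also treat each character separately. For a character of level $d$ we find, up to a factor $e^{O(d)}$, its largest value on permutations with at most $k$ cycles and its $L^q$-norm for every $q\ge2$.
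\end{abstract}
\maketitle

\section{Introduction}

This paper determines how large a character of $S_n$ can be on a permutation with a given number of cycles. Estimates of this kind have been a basic tool in the study of random walks on groups since the work of Diaconis and Shahshahani \cite{DS}. General bounds were proved by Roichman \cite{Roi}, M\"uller and Schlage-Puchta \cite{MSP}, and Larsen and Shalev \cite{LS}, and were sharpened in \cite{LM,TT,OTT}.

The main result, Theorem \ref{thm:main}, gives the exact exponent in the bound $|\chi(\sigma)|\le\chi(1)^\alpha$, together with the cases of equality. The same tools give matching upper and lower bounds for individual characters.

All logarithms are natural, and fixed points count as cycles. We write $\dim\nu=\chi_\nu(1)$, with $\dim\emptyset=1$. Following \cite{LM}, the \emph{level} of $\chi_\lambda$ is $d=n-\max(\lambda_1,\lambda_1')$. Transposing $\lambda$ does not change $|\chi_\lambda|$, so we always assume $\lambda_1\ge\lambda_1'$ and write
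\[
\lambda=(n-d,\mu),\qquad \mu\vdash d.
\]

\subsection{Upper bounds in terms of the number of cycles}

Larsen and Shalev \cite[Theorem 1.4]{LS} showed that $|\chi(\sigma)|\le\chi(1)^{\alpha+o(1)}$ if $\sigma$ has at most $n^\alpha$ cycles. Lifshitz and Marmor made this quantitative using hypercontractivity.

\begin{thm}[{\cite[Theorem 1.8]{LM}}]\label{thm:LM}
For suitable absolute constants $c,C>0$, if $\frac1{c\log n}<\alpha<1-\frac{C\log\log n}{\log n}$ and $\sigma\in S_n$ has at most $c\alpha n^\alpha$ cycles, then $|\chi(\sigma)|\le\chi(1)^\alpha$ for every irreducible character $\chi$.
\end{thm}

The best bound that we know of in terms of the number of cycles is due to Teyssier and Th\'evenin.

\begin{thm}[{\cite[Theorem 1.7]{TT}}]
If $\sigma\in S_n$ has $k$ cycles, then $|\chi(\sigma)|\le\chi(1)^{(\log k+O(1))/\log n}$ for every irreducible character $\chi$.
\end{thm}

The error term amounts to replacing $k$ by $Ck$, so this says nothing when $k\ge n/C$. Olesker-Taylor, Teyssier and Th\'evenin \cite{OTT} obtained a bound without an error term for permutations with linearly many fixed points (Theorem \ref{thm:OTT} below). Other related results are Larsen's bound $|\chi(\sigma)|\le k!$ \cite{Lar} and Teyssier's estimates for characters of bounded level \cite{Tey}. We prove the optimal bound.

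\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $n>n_0$ and let $\sigma\in S_n$ have $k$ cycles, where $4\le k\le n-1$. Then every irreducible character $\chi$ of $S_n$ satisfies
\[
|\chi(\sigma)|\le\chi(1)^{\frac{\log(k-2)}{\log(n-1)}}.
\]
If $\chi(1)>1$, then equality holds if and only if $\chi$ has level $1$ and $\sigma$ is an $(n-k+1)$-cycle.
\end{thm}

For $k\le3$ the answer is different.

\begin{proposition}\label{prop:small}
Let $n>n_0$. The least $\alpha\ge0$ such that $|\chi(\sigma)|\le\chi(1)^\alpha$ for all irreducible $\chi$ and all $\sigma\in S_n$ with $k$ cycles is
\[
\frac{\log 2}{\log\dim(n-2,2)}\ \text{ if }k=3,\qquad
\frac{\log 2}{\log\dim(n/2,n/2)}\ \text{ if $k=2$ and $n$ is even}.
\]
It is $0$ if $k=2$ and $n$ is odd, or if $k=1$.
\end{proposition}

All these exponents are at most $\log k/\log n$. Thus Theorem \ref{thm:LM} holds without the factor $c\alpha$ and in the whole range of $\alpha$.

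\begin{cor}\label{cor:clean}
Let $n>n_0$ and $0\le\alpha\le1$. If $\sigma\in S_n$ has at most $n^\alpha$ cycles, then $|\chi(\sigma)|\le\chi(1)^\alpha$ for every irreducible character $\chi$.
\end{cor}

We do not compute $n_0$, but some lower bound on $n$ is necessary. The character $\chi_{(4,4)}$ has degree $14$ and takes the value $6>14^{2/3}$ on the cycle type $2^4$, so Corollary \ref{cor:clean} fails for $n=8$. The character $\chi_{(4,4,4,4)}$ has degree $24024<15^4$ and absolute value $24>2^4$ on the cycle type $4^4$, so Theorem \ref{thm:main} fails for $n=16$.

\subsection{The largest value of a given character}

One may also fix $\chi$ and maximize over $\sigma$ only. When the number of cycles is more than about twice the level, there is again an exact answer.

\begin{thm}\label{thm:exact}
For every $\eps>0$ there is $k_1$ such that if $d\ge1$ and $\max(k_1,(2+\eps)d)\le k\le n-d$, then every $\sigma\in S_n$ with $k$ cycles satisfies
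\[
|\chi_{(n-d,\mu)}(\sigma)|\le\dim(k-1-d,\mu).
\]
Equality holds if and only if $\sigma$ is an $(n-k+1)$-cycle.
\end{thm}

The constant $2$ cannot be lowered (see Section \ref{sec:compare}). For arbitrary $k$ and $d$, the maximum is governed by the largest irreducible constituent of the restriction to $S_k$.

\begin{thm}\label{thm:max}
Let $\chi_\lambda$ have level $d\ge1$, and let $r$ be the number of diagonal cells of $\lambda$. Let $M_k$ be the maximum of $|\chi_\lambda(\sigma)|$ over all $\sigma$ with at most $k$ cycles. Then $M_k=0$ for $k<r$, and for $r\le k\le n$,
\[
C^{-d}\le\frac{M_k}{\max\{\dim\nu:\nu\subseteq\lambda,\ |\nu|=k\}}\le C^d,
\]
where $C$ is an absolute constant.
\end{thm}

\subsection{The asymptotics of character norms}

Write $\|\chi\|_q^q=\E|\chi(\sigma)|^q$, where $\sigma$ is uniform in $S_n$.

\begin{problem}[{\cite[Problem 1.12]{LM}}]
Estimate $\|\chi\|_q$ optimally for the irreducible characters $\chi$ of $S_n$.
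\end{problem}

Lifshitz and Marmor deduced Theorem \ref{thm:LM} from the estimate
\begin{equation}\label{eq:LMnorm}
\|\chi\|_q\le\Bigl(\frac{Cq}{\log q}\Bigr)^d\Bigl(\frac{d^d\chi(1)}{n^d}\Bigr)^{1-2/q}\qquad(q\ge2).
\end{equation}
For $d<\min(e^{cq},\frac n{q+1})$ they proved a lower bound of the same form, with $\log(qd)$ in place of $\log q$ \cite[Theorems 1.13 and 1.14]{LM}. We find the norm up to a factor $C^d$ with no restriction on $d$ or $n$.

\begin{thm}\label{thm:norm}
Let $\chi=\chi_{(n-d,\mu)}$ have level $d\ge1$, let $q\ge2$, and put
\[
t=\min\Bigl(\frac nd,\ 1+\frac q{\log(qd)}\Bigr),\qquad
\Phi=\max_{\nu\subseteq\mu}\frac{\dim\nu}{(|\nu|!)^{1/q}}.
\]
Then $C^{-d}t^d\Phi\le\|\chi\|_q\le C^dt^d\Phi$ for an absolute constant $C$.
\end{thm}

For example, fix $q>2$ and suppose that $\mu$ has at most $d^{1/q}$ rows. Then $\dim\nu\le d^{|\nu|/q}$ for $\nu\subseteq\mu$, so $\|\chi\|_q=e^{O(d)}$. If $\mu$ has about $d^{1/q}$ equal rows, the right-hand side of \eqref{eq:LMnorm} is $d^{\Omega_q(d)}$.

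\subsection{Methods: positivity and words}

We start from the classical expansion of a character along its first row. When $k$ is large compared with $d$, we dominate the signed rim hook operators in this expansion by powers of the branching operator. This shows that a single cycle is the worst case. When $k$ is smaller, we encode sequences of rim hooks by words, using the arms and legs of $\lambda$ as in Larsen and Shalev \cite{LS} (see also \cite{Lar}), and count the words with a generating function.

Two substantial results are quoted. One is the bound of \cite{TT} on virtual degrees. The other is the bound of \cite{OTT}, which we need only when both $k$ and $d$ are linear in $n$. In that regime it does not suffice for single cycles, and we treat these by a contour integral.

\subsection*{Structure of the paper}
Section \ref{sec:tools} sets up the expansion and the encoding. Section \ref{sec:low} concerns low levels and proves Theorem \ref{thm:exact}, and Section \ref{sec:high} concerns high levels. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} and Proposition \ref{prop:small}, and pass to $A_n$. Section \ref{sec:norms} proves Theorems \ref{thm:max} and \ref{thm:norm}.

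\section{Dimensions and values of characters}\label{sec:tools}

From now on $\chi=\chi_\lambda$, where $\lambda=(n-d,\mu)$ has level $d\ge1$. Let $r$ be the number of diagonal cells of $\lambda$, so that $r\le\sqrt d+1$. For $i\le r$ put
\[
a_i=\lambda_i-i,\qquad b_i=\lambda_i'-i,\qquad h_i=a_i+b_i+1 .
\]

\subsection{Known bounds}

The \emph{virtual degree} of $\lambda$, introduced in \cite{LS}, is $D(\lambda)=(n-1)!/\prod_{i\le r}a_i!\,b_i!$.

\begin{thm}[{\cite[Theorem 1.5]{TT}}]\label{thm:virtual}
There is an absolute constant $C_0>0$ such that $D(\nu)\le(\dim\nu)^{1+C_0/\log|\nu|}$ for every partition $\nu$ with $|\nu|\ge2$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{OTT}}]\label{thm:OTT}
Let $f$ be the larger of $1$ and the number of fixed points of $\sigma\in S_n$.
\begin{enumerate}
\item As $n\to\infty$, we have $|\chi(\sigma)|\le\chi(1)^{1-(1/2-o(1))\log(n/f)/\log n}$, uniformly in $\sigma$ and $\chi$.
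\item If $f\ge\delta n$ and $n$ is large in terms of $\delta>0$, then $|\chi(\sigma)|\le\chi(1)^{\log f/\log n}$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1 and Lemma 6]{Lar}}]\label{thm:Larsen}
A partition of $n$ has at most $n/m$ rim hooks of length $m$. An irreducible character has absolute value at most $k!$ on a permutation with $k$ cycles.
\end{thm}

We measure the degree of $\chi$ by $w=\log\chi(1)/\log(n-1)$. With $\theta=\log(k-2)/\log(n-1)$, the bound in Theorem \ref{thm:main} is
\[
\chi(1)^\theta=(k-2)^w.
\]
For large $n$ and every integer $1\le j\le\min(d,n/200)$ one has $\chi(1)\ge(n/(ej))^j$; see \cite{EFP} and \cite[Theorem 3.4]{LM}. Taking $j=\lceil d^{2/3}\rceil$ gives, for large $n$,
\begin{equation}\label{eq:w}
w\ge d^{2/3}/4 .
\end{equation}

\subsection{Expanding along the first row}

For a function $v$ on the set of all partitions, define
\[
(R_mv)(\nu)=\sum_\xi(-1)^{\htt(\xi)}v(\nu\setminus\xi),
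\]
where $\xi$ runs over the rim hooks of $\nu$ of length $m$, and $\htt(\xi)$ is one less than the number of rows of $\xi$. Let $B=R_1$ be the branching operator. It preserves pointwise inequalities. A rim hook can be removed one cell at a time, so
\begin{equation}\label{eq:dominate}
|R_mv|\le B^m|v|.
\end{equation}
Let $g_0(\nu)=(-1)^j$ if $\nu=(1^j)$ for some $j\ge0$, and let $g_0(\nu)=0$ otherwise. The next lemma is a form of the classical character polynomial \cite[I.7, Example 14]{Mac}.

\begin{lem}\label{lem:expand}
If $\sigma$ has cycle lengths $m_1,\dots,m_k$, listed in any order, then
\[
\chi_{(n-d,\mu)}(\sigma)=\bigl((1+R_{m_1})\cdots(1+R_{m_k})g_0\bigr)(\mu).
\]
In particular, this value depends only on $\mu$ and on the cycle lengths that are at most $d$.
\end{lem}

\begin{proof}
Expanding the Jacobi--Trudi determinant along its first row gives $s_\lambda=\sum_j(-1)^js_{(n-d+j)}s_{\mu/(1^j)}$. By the formula for an induced character,
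\[
\chi(\sigma)=\sum_j(-1)^j\sum_S\chi_{\mu/(1^j)}(\sigma_S),
\]
where $S$ runs over the sets of cycles of total length $d-j$, and $\sigma_S$ is the permutation that they form. By the Murnaghan--Nakayama rule, the signed term of $S$ is $(\prod_{i\in S}R_{m_i}\,g_0)(\mu)$. This expression vanishes if the total length of $S$ exceeds $d$.
\end{proof}

Put $g_N=(1+B)^Ng_0$. If $|\nu|=j$ and $N\ge2j$, then the lemma and the hook length formula give
\begin{equation}\label{eq:g}
g_N(\nu)=\dim(N-j,\nu)=\frac{\dim\nu}{j!}\prod_{i=1}^j(N-j+i-\nu_i).
\end{equation}
In particular, for $N\ge 2d$,
\begin{equation}\label{eq:glower}
\frac{g_N(\mu)}{\binom Nd\dim\mu}=\prod_{i=1}^d\Bigl(1-\frac{\mu_i}{N-d+i}\Bigr)\ge1-\frac d{N-d+1}.
\end{equation}

\subsection{Encoding rim hooks by words}

Identify $\mu$ with the part of $\lambda$ below the first row. Cut it into the horizontal \emph{strips} $\{(i,j)\in\lambda:j\ge i\}$, for $2\le i\le r$, and the vertical strips $\{(i,j)\in\lambda:i>j\}$, for $1\le j\le r$. Let $\ell_1,\dots,\ell_p$ be the lengths of the nonempty strips. Then $p<2r$, $\sum\ell_i=d$, no length occurs more than twice, and $\ell_i\le\min(\lambda_1,d)\le n/2$.

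Let $U_j$ be the number of words of length $j$ in the letters $1,\dots,p$ that use each letter $i$ at most $\ell_i$ times. Let $N_j(\sigma)$ be the number of sets of $j$ cycles of $\sigma$ with total length at most $d$.

\begin{lem}\label{lem:words}
We have $|\chi(\sigma)|\le\sum_{j=0}^dN_j(\sigma)\min(U_j,\dim\mu)$.
\end{lem}

\begin{proof}
Expand the product in Lemma \ref{lem:expand}. Since $|g_0|\le1$, it suffices to bound the number of ways to remove from $\mu$, one after another, $j$ rim hooks of prescribed lengths. Each way extends to a removal of all the cells of $\mu$ one at a time, and can be recovered from this extension. So there are at most $\dim\mu$ ways.

For the other bound, mark one cell of each rim hook. If its top right cell is on or above the diagonal of $\lambda$, mark that cell. Otherwise the whole rim hook is below the diagonal, and we mark its bottom left cell. A rim hook of a given length in a given diagram is determined by its top row, and also by its leftmost column. Hence the list of strips containing the marked cells determines the whole sequence. The marked cells are distinct, so this list is one of the $U_j$ words.
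\end{proof}

\section{Low level characters}\label{sec:low}

\subsection{Comparison with a single cycle}\label{sec:compare}

\begin{lem}\label{lem:growth}
Let $0<\eps\le1$ and $T\ge1$. Suppose that $k\ge(2+\eps)d$ and that $k$ is large in terms of $\eps$ and $T$. Put
\[
z=\frac d{k-d},\qquad y=\Bigl(1+\frac\eps4\Bigr)z.
\]
Then for every $N\ge k-T$ we have $N\ge2d$ and $\frac d{N-d+1}\le y$, and
$0\le Bg_N\le yg_N$ on partitions of size at most $d$.
\end{lem}

\begin{proof}
We have $N-2d\ge\eps k/3-T\ge\eps k/4$. Hence
\[
\frac d{N-d+1}\le z+O_{\eps,T}(z/k),\qquad \frac d{(N-2d)^2}=O_\eps(z/k).
\]
Let $|\nu|=j\le d$ and $u_i=N-j+i$. By \eqref{eq:g}, $g_N(\nu)>0$ and
\begin{align*}
1+\frac{Bg_N(\nu)}{g_N(\nu)}=\frac{g_{N+1}(\nu)}{g_N(\nu)}
&=\frac{N+1}{N+1-j}\prod_{i=1}^j\Bigl(1+\frac{\nu_i}{(u_i-\nu_i)(u_i+1)}\Bigr)\\
&\le\Bigl(1+\frac d{N-d+1}\Bigr)\exp\frac d{(N-2d)^2}.
\end{align*}
This is at most $1+z+O_{\eps,T}(z/k)\le1+y$.
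\end{proof}

We call a cycle \emph{nontrivial} if its length is at least $2$.

\begin{proposition}\label{prop:compare}
Let $0<\eps\le1$, and let $k\ge(2+\eps)d$ be large in terms of $\eps$. Assume that $k\le n-d$ or $k\ge10d$. If $\sigma$ has $k$ cycles, at least two of them nontrivial, then $|\chi(\sigma)|<g_{k-1}(\mu)$.
\end{proposition}

\begin{proof}
Put $\beta=(1+\eps/4)^2/(1+\eps)<1$, and fix an integer $T>8/(1-\beta)^2$. Let $y,z$ be as in Lemma \ref{lem:growth}. Since $z\le1/(1+\eps)$,
\[
z\le y\le\min(\beta,2z),\qquad y^2\le\beta z.
\]
Let $s\ge2$ be the number of nontrivial cycles of $\sigma$.

Suppose first that $s\ge T$. Shortening cycles can only increase $\sum_jN_j(\sigma)$, so we may bound this sum using the cycle type $1^{k-T}2^T$. As $\binom{k-T}{a-1}\le y\binom{k-T}a$ for $a\le d$, Lemma \ref{lem:words} gives
\[
\frac{|\chi(\sigma)|}{\dim\mu}\le\sum_i\binom Ti\sum_{a\le d-2i}\binom{k-T}a\le\binom{k-T}d\frac{(1+y^2)^T}{1-y}.
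\]
On the other hand, $\binom Nd\ge(1+z)\binom{N-1}d$ for $d<N\le k$. By \eqref{eq:glower},
\[
\frac{g_{k-1}(\mu)}{\dim\mu}\ge(1-z)(1+z)^{T-1}\binom{k-T}d.
\]
Therefore
\[
\frac{|\chi(\sigma)|}{g_{k-1}(\mu)}\le\frac{1+z}{(1-y)(1-z)}\Bigl(\frac{1+\beta z}{1+z}\Bigr)^T
\le\exp\Bigl(\frac{4z}{1-\beta}-\frac{T(1-\beta)z}2\Bigr)<1.
\]

Now suppose that $s<T$, and let $m_1\ge\dots\ge m_s\ge2$ be the nontrivial cycle lengths. We work on partitions of size at most $d$. For $N\ge k-T$ and $m\ge1$, Lemma \ref{lem:growth} gives $B^mg_N\le y^{m-1}Bg_N$, and hence $(1+B^m)g_N\le g_{N+1}$. By Lemma \ref{lem:expand} and \eqref{eq:dominate},
\begin{align*}
|\chi(\sigma)|&\le\bigl((1+B^{m_1})\cdots(1+B^{m_s})g_{k-s}\bigr)(\mu)\\
&\le\bigl((1+B^{m_1})(1+B^{m_2})g_{k-2}\bigr)(\mu)\\
&\le g_{k-2}(\mu)+(y+2y^{m_1-1})\,Bg_{k-2}(\mu).
\end{align*}
Since $Bg_{k-2}(\mu)>0$, it remains to show that $y+2y^{m_1-1}<1$. If $k\ge10d$, this follows from $y\le2/9$. Otherwise $n-k\ge d>k/10$, so $m_1-1\ge(n-k)/s\ge k/(10T)$. Then $2\beta^{m_1-1}<1-\beta$ for large $k$.
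\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We may assume $\eps\le1$. If $\sigma$ has one nontrivial cycle, then its length is $n-k+1>d$, and $\chi(\sigma)=g_{k-1}(\mu)=\dim(k-1-d,\mu)$. Otherwise apply Proposition \ref{prop:compare}.
\end{proof}

To see that the constant $2$ is optimal, take $\mu=(1^d)$, $d+2\le k\le2d-2$ and $n>4d$. Then $\chi$ is the character of the $d$th exterior power of the standard representation. Its value on the cycle type $(n-k-1,3,1^{k-2})$ is $\binom{k-3}d+\binom{k-3}{d-3}$, which exceeds $\binom{k-2}d=\dim(k-1-d,\mu)$.

\subsection{Many cycles}

\begin{lem}\label{lem:many}
If $d\ge2$, $100d\le k\le n-1$ and $k$ exceeds an absolute constant, then $|\chi(\sigma)|<\chi(1)^\theta$ for every $\sigma$ with $k$ cycles.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:almost}
|\chi(\sigma)|\le(1+4d^2/n^2)\,g_{k-1}(\mu).
\end{equation}
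By Proposition \ref{prop:compare} we may assume that $\sigma$ is an $m$-cycle, so that $\chi(\sigma)=((1+R_m)g_{k-1})(\mu)$. The claim is clear if $m>d$. If $2\le m\le d$, then $k\ge n-d$, and Lemma \ref{lem:growth} with $\eps=T=1$ applies with $y\le2d/n$. Thus $|R_mg_{k-1}(\mu)|\le y^2g_{k-1}(\mu)$, which proves \eqref{eq:almost}.

The numbers $\rho_i=d-i+\mu_i$, for $1\le i\le d$, lie in $[0,2d)$ and have mean $(d+1)/2\ge1$. The function $x\mapsto\log\frac{k-1-x}{n-x}$ is concave and decreasing on this interval. So by \eqref{eq:g} and Jensen's inequality,
\[
\frac{g_{k-1}(\mu)}{\chi(1)}=\prod_{i=1}^d\frac{k-1-\rho_i}{n-\rho_i}\le\Bigl(\frac{k-2}{n-1}\Bigr)^d=(n-1)^{-d(1-\theta)}.
\]
Similarly $\prod(n-\rho_i)\le(n-1)^d$. As $\dim\mu\le\sqrt{d!}$, this gives $(n-1)^d\ge\sqrt{d!}\,\chi(1)$. Since $k\le n-1$ we have $1-\theta\ge2/(n\log n)$, and also $d!\ge d^{d/2}$. Hence
\[
g_{k-1}(\mu)\le\chi(1)^\theta(d!)^{-(1-\theta)/2}\le\chi(1)^\theta\exp\Bigl(-\frac{d\log d}{2n\log n}\Bigr).
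\]
By \eqref{eq:almost} it suffices to check that $8\log n/\log d<n/d$. This holds because $\log n/\log d\le1+\log_2(n/d)$ and $n/d\ge100$.
\end{proof}

\subsection{Few cycles}

\begin{lem}\label{lem:few}
Suppose that $\sigma$ has $k$ cycles, one of which is longer than $d$. Then $|\chi(\sigma)|\le(k-1)!$. If moreover $k\ge4$ and $d\ge2$, then $|\chi(\sigma)|<(k-2)^d$.
\end{lem}

\begin{proof}
Let $m_1,\dots,m_{k-1}$ be the other cycle lengths, and put $P_K=(1+R_{m_K})\cdots(1+R_{m_1})g_0$. Then $\chi(\sigma)=P_{k-1}(\mu)$.

Let $|\nu|=j$. For large $N$, the number $P_K(\nu)$ is the value of $\chi_{(N-j,\nu)}$ on a permutation with cycles of lengths $m_1,\dots,m_K$ and one further cycle longer than $j$. Hooks longer than $j$ belong to cells of the first row, and so have distinct lengths. Thus there is at most one way to remove the further cycle in the Murnaghan--Nakayama rule. Theorem \ref{thm:Larsen} now gives $|P_K(\nu)|\le K!$, and the first assertion follows.

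We show by induction on $K\ge3$ that $|P_K(\nu)|\le(K-1)^j$, with strict inequality for $j\ge2$. Let $K=3$, and let $f_i$ be the number of $m_1,m_2,m_3$ that equal $i$. The values of $P_3$ on $\emptyset$, $(1)$, $(2)$, $(1,1)$ are
\[
1,\qquad f_1-1,\qquad \tfrac12f_1(f_1-3)+f_2,\qquad \tfrac12(f_1-1)(f_1-2)-f_2.
\]
Since $f_1+f_2\le3$, their absolute values are at most $1,2,3,2$ respectively. For $j\ge3$ we have $|P_3(\nu)|\le6<2^j$. For the inductive step, note that $\nu$ has at most $j$ rim hooks of any given length. So
\[
|P_{K+1}(\nu)|\le|P_K(\nu)|+j(K-1)^{j-1}\le(K-1)^j+j(K-1)^{j-1}\le K^j,
\]
and the middle inequality is strict for $j\ge2$.
\end{proof}

\section{High level characters}\label{sec:high}

\subsection{At most $\delta n$ cycles}

\begin{lem}\label{lem:middle}
There is an absolute constant $\delta\in(0,1/4)$ such that if $k\le\min(\delta n,100d)$ and $k$ exceeds an absolute constant, then $|\chi(\sigma)|<(k-2)^w$ for every $\sigma$ with $k$ cycles.
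\end{lem}

\begin{proof}
Let $\phi(\ell)=\ell\log(ek/\ell)$ for $\ell\le k$, and $\phi(\ell)=k$ for $\ell\ge k$. Since $N_j(\sigma)\le k^j/j!$, Lemma \ref{lem:words} gives
\begin{equation}\label{eq:phi}
|\chi(\sigma)|\le\sum_jU_j\frac{k^j}{j!}=\prod_{i=1}^p\sum_{a=0}^{\ell_i}\frac{k^a}{a!}\le\exp\sum_{i=1}^p\phi(\ell_i).
\end{equation}
Put $A=C_0+2$, with $C_0$ from Theorem \ref{thm:virtual}, and $\eta=(\log k-A)/\log n>0$. We claim that
\begin{equation}\label{eq:termwise}
\phi(\ell)\le\eta\,\ell\log(n/\ell)\qquad\text{for }k^{1/4}\le\ell\le n/2.
\end{equation}
Indeed, for $k^{1/4}\le\ell\le k$,
\begin{align*}
\eta\log\frac n\ell-\log\frac{ek}\ell&=(1-\eta)\log\ell-A-1\ge\frac{\log(n/k)\log k}{4\log n}-A-1\\
&\ge\tfrac18\min\bigl(\log k,\log(1/\delta)\bigr)-A-1.
\end{align*}
This is nonnegative if $\delta$ is small and $k$ is large. For $k\le\ell\le n/2$, concavity and $k\le n/4$ give $\ell\log(n/\ell)\ge k\log(n/k)$. So this case follows from the case $\ell=k$.

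At most $2k^{1/4}$ strips are shorter than $k^{1/4}$. With $H=\sum_i\ell_i\log(n/\ell_i)$, we therefore obtain from \eqref{eq:phi} and \eqref{eq:termwise} that
\[
\log|\chi(\sigma)|\le\eta H+2\sqrt k\log(ek).
\]
The multinomial expansion of $n^n=(\lambda_1+\ell_1+\dots+\ell_p)^n$ has at most $(n+1)^p$ terms, and the term with exponents $\lambda_1,\ell_1,\dots,\ell_p$ is the largest. Hence
\[
D(\lambda)\ge\frac1n\binom n{\lambda_1,\ell_1,\dots,\ell_p}\ge(n+1)^{-2r}e^H.
\]
By Theorem \ref{thm:virtual},
\[
\eta H\le(\log k-A)\Bigl(1+\frac{C_0}{\log n}\Bigr)w+4r\log k\le(\log k-2)w+4r\log k.
\]
Since $k\le100d$, $r\le\sqrt d+1$ and $\log k\le\log(k-2)+1$, we conclude that
\[
\log|\chi(\sigma)|\le w\log(k-2)-w+O(\sqrt d\log d).
\]
As $d\ge k/100$ is large, the lemma follows from \eqref{eq:w}.
\end{proof}

\subsection{A single cycle}

We use two classical facts about the value of $\chi$ on an $m$-cycle $\sigma$; both can be found in \cite[Section 3]{IO}. Put $x_i=a_i+\frac12$ and $y_i=b_i+\frac12$, and write $z^{\underline m}=z(z-1)\cdots(z-m+1)$. Frobenius's formula says that $n^{\underline m}\chi(\sigma)/\chi(1)$ is the coefficient of $z^{-1}$ in the expansion at infinity of $-\frac1m(z-\frac12)^{\underline m}Q(z)$, where
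\[
Q(z)=\prod_{i=1}^r\frac{(z+y_i)(z-m-x_i)}{(z-x_i)(z-m+y_i)}=\prod_{i=1}^r\Bigl(1-\frac{mh_i}{(z-x_i)(z-m+y_i)}\Bigr).
\]
Rattan and \'Sniady \cite{RS} and Hough \cite{Hou} also derived character bounds from this formula. The second fact, due to Vershik and Kerov \cite{VK}, is
\begin{equation}\label{eq:VK}
\frac{\chi(\sigma)}{\chi(1)}=\sum_{i=1}^r\Bigl(\Bigl(\frac{x_i}n\Bigr)^m+(-1)^{m-1}\Bigl(\frac{y_i}n\Bigr)^m\Bigr)+O_m\Bigl(\frac1n\Bigr).
\end{equation}

\begin{lem}\label{lem:cycle}
Let $\gamma>0$ and let $n$ be large in terms of $\gamma$. If $d\ge\gamma n$ and $\sigma$ is an $m$-cycle with $2\le m\le(1-\gamma)n$, then $|\chi(\sigma)|<(n-m-1)^w$.
\end{lem}

\begin{proof}
Put $M=\max(m,\lambda_1)$ and $u=n-M\ge\gamma n$. We may assume $m\le h_1$, since otherwise $\chi(\sigma)=0$. Then $n-h_1\le u$. Sorting the entries of a standard tableau into the first row, the rest of the first column, and the remaining cells gives $\chi(1)\le3^n\sqrt{u!}$. So $w\le(\frac12+o(1))u$. Moreover
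\[
\log\frac{n-1}{n-m-1}\le\sum_{j=0}^{m-1}\frac1{n-2-j}\le(1+o(1))L,\qquad\text{where } L=\sum_{j=0}^{m-1}\frac1{n-j}.
\]
Since $\chi(1)=(n-1)^w$, it suffices to prove that
\begin{equation}\label{eq:goal}
|\chi(\sigma)|/\chi(1)<e^{-0.6uL}.
\end{equation}

All the poles of $Q$ lie in the interval $J=[m-M,M]$. Let $\Gamma$ be the curve of points at distance $u/10$ from $J$. It has length $O(n)$. A polynomial has integral zero over $\Gamma$, so
\[
n^{\underline m}\,\frac{|\chi(\sigma)|}{\chi(1)}=\frac1{2\pi m}\Bigl|\oint_\Gamma(z-\tfrac12)^{\underline m}\,(Q(z)-1)\,dz\Bigr|.
\]
Since $\sum h_i=n$, on $\Gamma$ we have $|Q(z)-1|\le\exp(100mn/u^2)-1=O_\gamma(m/n)$.

For $x\in J$, the distances from $x$ to the points $\frac12,\frac32,\dots,m-\frac12$, in decreasing order, are at most $M,M-1,\dots,M-m+1$. This is clear if $x\le0$ or $x\ge m$, and for $0\le x\le m$ the $j$th nearest point is within distance $j$. Hence $|(z-\frac12)^{\underline m}|\le(M+u/10)^{\underline m}$ on $\Gamma$. It follows that
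\[
\frac{|\chi(\sigma)|}{\chi(1)}\le C_\gamma\prod_{j=0}^{m-1}\Bigl(1-\frac{0.9u}{n-j}\Bigr)\le C_\gamma e^{-0.9uL}.
\]
As $uL\ge\gamma m$, this proves \eqref{eq:goal} for $m\ge m_0(\gamma)$.

Now let $m<m_0(\gamma)$, and put $v=u/n\ge\gamma$. The numbers $x_i/n$ and $y_i/n$ are at most $1-v$ and have sum $1$. So the sum of their squares is at most $(1-v)^2+v^2$ if $v\le\frac12$, and at most $1-v$ if $v\ge\frac12$. In both cases it is at most $4^{-v}$. Indeed, all three functions agree at $0$ and $\frac12$, and on $[0,1)$ the first is log-convex and the second is log-concave. Since $m\ge2$, \eqref{eq:VK} gives $|\chi(\sigma)|/\chi(1)\le2^{-vm}+o(1)$. Finally $uL=vm+o(1)$ and $\log2>0.6$, so \eqref{eq:goal} holds for large $n$.
\end{proof}

\section{The optimal exponent}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

Linear characters give equality. Let $f$ be the number of fixed points of $\sigma$. Then $f\le k-1$, with equality exactly when $\sigma$ is an $(n-k+1)$-cycle. If $d=1$, then $|\chi(\sigma)|=|f-1|$ and $\chi(1)^\theta=k-2\ge2$, which settles this case. Let $d\ge2$. We prove that $|\chi(\sigma)|<\chi(1)^\theta=(k-2)^w$. Fix $k_0$ such that Lemmas \ref{lem:many} and \ref{lem:middle} apply for $k\ge k_0$.

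Suppose that $k<k_0$. If $w\ge2k_0$, then Theorem \ref{thm:Larsen} gives
\[
|\chi(\sigma)|\le k!<(k-2)^{2k}\le(k-2)^w.
\]
Otherwise $d$ is bounded by \eqref{eq:w}, so only finitely many pairs $(k,\mu)$ occur. For large $n$ some cycle of $\sigma$ is longer than $d$. Character values are integers, so Lemma \ref{lem:few} gives $|\chi(\sigma)|\le(k-2)^d-1$. This suffices, because $w\to d$ as $n\to\infty$ by \eqref{eq:g}.

Suppose that $k\ge k_0$. By Lemmas \ref{lem:many} and \ref{lem:middle} we may assume that $\delta n<k<100d$. If $\sigma$ has one nontrivial cycle, apply Lemma \ref{lem:cycle} with $\gamma=\delta/100$. Otherwise $f\le k-2$, and we use Theorem \ref{thm:OTT}. If $f\ge\delta^4n$, its second part gives the exponent
\[
\frac{\log f}{\log n}\le\frac{\log(k-2)}{\log n}<\theta.
\]
If $f<\delta^4n$, its first part gives the exponent $1-(2-o(1))\log(1/\delta)/\log n$. This is again smaller than $\theta$, since $\theta\ge1-(1+o(1))\log(1/\delta)/\log n$. \qed

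\subsection{Proof of Proposition \ref{prop:small}}

For $k=1$, use Theorem \ref{thm:Larsen}.

Let $k=3$. The character $\chi_{(n-2,2)}$ takes the value $2$ on the cycle type $(n-4,2,2)$, which gives the lower bound. For the upper bound, if $d\le1$ then $|\chi(\sigma)|\le1$. If $2\le d<n/3$, then $|\chi(\sigma)|\le2$ by Lemma \ref{lem:few}, while $\chi(1)\ge\dim(n-2,2)$ for large $n$ by \eqref{eq:w} and \eqref{eq:g}. If $d\ge n/3$, then $|\chi(\sigma)|\le6<2^3$, while $\chi(1)\ge n^6$ by \eqref{eq:w}.

Let $k=2$, and let $m$ be the larger cycle length. By Theorem \ref{thm:Larsen} we have $|\chi(\sigma)|\le2$. Equality requires that $n=2m$ and that $\lambda$ has two rim hooks of length $m$, each of which leaves a hook shape when removed. Suppose this is so. If $r=1$, we would have $a_1,b_1\ge m$, which is impossible. A rim hook contains at most one diagonal cell, so $r=2$ and both rim hooks meet the diagonal. Their lengths are then of the form $a_i+b_j+1$, which forces $a_1+b_2+1=a_2+b_1+1=m$. With $s=a_1-a_2$, the hook length formula gives
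\[
\chi(1)=\binom{2m}m\binom{m-1}{a_1}\binom{m-1}{a_2}\frac{s^2}{m^2-s^2}.
\]
Either $s=m-1$, or one of the last two binomial coefficients is at least $m-1$. In both cases $\chi(1)\ge\frac1{m+1}\binom{2m}m=\dim(m,m)$. Finally, $\chi_{(m,m)}$ takes the value $2$ on the cycle type $(m,m)$. \qed

\subsection{Adaptation to $A_n$}

For large $n$, the inequality of Theorem \ref{thm:main} also holds for $\sigma\in A_n$ and the irreducible characters $\psi$ of $A_n$. We need only consider a constituent $\psi$ of the restriction of $\chi_\lambda$ with $\lambda=\lambda'$. Then $\psi(1)=\chi(1)/2$. Unless $\sigma$ has cycle type $(h_1,\dots,h_r)$, we have
\[
|\psi(\sigma)|=|\chi(\sigma)|/2\le\chi(1)^\theta/2\le\psi(1)^\theta.
\]
On that cycle type, $|\psi(\sigma)|\le\sqrt{h_1\cdots h_r}\le n^{\sqrt n}$. Since $d\ge(n-1)/2$, \eqref{eq:w} shows that this is less than $2^{w-1}\le\psi(1)^\theta$.

\section{Maxima, norms and matching lower bounds}\label{sec:norms}

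In this section $n$ is arbitrary, and $C$ denotes an absolute constant that may change from line to line.

\subsection{Inner diagrams}

For $1\le s\le r$, let $\lambda^{(s)}$ be the partition obtained by deleting the first $s$ rows and the first $s$ columns of $\lambda$. Put $d_s=|\lambda^{(s)}|$ and $d_0=d$. Let $\sigma_s$ have cycles of lengths $h_1,\dots,h_s$ and $d_s$ further fixed points. The only rim hook of $\lambda$ of length $h_1$ is the whole rim, and removing it leaves $\lambda^{(1)}$. Repeating this gives
\begin{equation}\label{eq:inner}
|\chi(\sigma_s)|=\dim\lambda^{(s)}.
\end{equation}
The next lemma shows that these values account for all the words.

\begin{lem}\label{lem:inner}
If $1\le s\le r$ and $0\le j\le\min(d,d_{s-1}+r)$, then $U_j\le C^d\dim\lambda^{(s)}$.
\end{lem}

\begin{proof}
Put $c_1=d$ and $c_i=h_i$ for $2\le i\le r$. This sequence is nonincreasing and has sum at most $2d$. Let $W_j$ count the words of length $j$ in $1,\dots,r$ that use each letter $i$ at most $c_i$ times. Merging the strips in row $i$ and column $i$ into one letter shows that $U_j\le2^jW_j$.

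For $j<d$ we have $W_j\le W_{j+1}\le rW_j$. As $r^r\le C^d$, it suffices to bound $W_j$ for $d_s\le j\le d_{s-1}$. Put $x=c_s$, so that $j-d_s\le x$ and $sx\le2d$. The terms $x^a/a!$ are nondecreasing for $a\le x$. Hence
\begin{align*}
W_j\le\frac{j!}{x^j}\prod_{i=1}^r\sum_{a=0}^{c_i}\frac{x^a}{a!}
&\le\frac{j!}{x^j}\,e^{sx}\prod_{i>s}(h_i+1)\frac{x^{h_i}}{h_i!}\\
&\le C^d\cdot\frac{j!}{d_s!\,x^{j-d_s}}\cdot\frac{d_s!}{\prod_{i>s}h_i!}.
\end{align*}
The middle factor is at most $\binom j{d_s}\le2^d$. The last factor is $1$ if $d_s\le1$. Otherwise it is at most $d_sD(\lambda^{(s)})$, which is at most $C^d\dim\lambda^{(s)}$ by Theorem \ref{thm:virtual} and the bound $\dim\lambda^{(s)}\le d_s^{d_s}$.
\end{proof}

For $0\le j\le d$ put $F_j=\max\{\dim\nu:\nu\subseteq\mu,\ |\nu|=j\}$. By the branching rule, $F_j$ is nondecreasing. A standard tableau of a shape $\nu\subseteq\mu$ is determined by the list of strips that contain $1,2,\dots,j$, so $F_j\le U_j$. Let $s(j)$ be the least $s\ge1$ with $d_s\le j$. Since $\lambda^{(s)}\subseteq\mu$ as partitions, the lemma gives
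\begin{equation}\label{eq:chain}
\dim\lambda^{(s(j))}\le F_j\le U_j\le C^d\dim\lambda^{(s(j))}.
\end{equation}

We also use the test permutations of \cite[Section 4]{LM}. If $\sigma$ has $\ell\ge5d$ fixed points and all its other cycles are longer than $d$, then Lemma \ref{lem:expand} and \eqref{eq:glower} give
\begin{equation}\label{eq:test}
\chi(\sigma)=\dim(\ell-d,\mu)\ge\tfrac12(\ell/d)^d\dim\mu.
\end{equation}

\subsection{Proof of Theorem \ref{thm:max}}

A rim hook contains at most one diagonal cell, so $M_k=0$ for $k<r$. Let $k\ge r$, and put
\[
G=\max\{\dim\nu:\nu\subseteq\lambda,\ |\nu|=k\},\qquad A=\max(1,k/d)^dF_{\min(k,d)}.
\]
We show that both $M_k$ and $G$ are within a factor $C^d$ of $A$.

We have $\sum_{j\le d}\binom kj\le e^d\max(1,k/d)^d$. So $M_k\le C^dA$ by Lemma \ref{lem:words} and \eqref{eq:chain}. If $\nu\subseteq\lambda$ has $k$ cells, $j$ of them below the first row, then $\dim\nu\le\binom kjF_j$. So $G\le e^dA$.

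For the lower bounds, suppose first that $k\ge10d$. Put $\ell=\lceil k/2\rceil$ and apply \eqref{eq:test} to an $(n-\ell)$-cycle. This gives $M_k,G\ge\dim(\ell-d,\mu)\ge4^{-d}A$.

Now let $k<10d$ and $j=\min(k,d)$. Then $A\le10^dF_j$, and $G\ge F_j$ because $\mu\subseteq\lambda$. Let $s\ge1$ be minimal with $s+d_s\le k$; it exists because $k\ge r$. Then $\sigma_s$ has at most $k$ cycles, and $j\le d_{s-1}+r$. By \eqref{eq:inner} and Lemma \ref{lem:inner}, $M_k\ge C^{-d}U_j\ge C^{-d}F_j$. \qed

\subsection{Proof of Theorem \ref{thm:norm}}

Put $t_0=1+q/\log(qd)$, and note that $\Phi=\max_jF_j(j!)^{-1/q}$.

\begin{lem}\label{lem:moments}
For $0\le j\le d$ we have $\|N_j\|_q\le(2et_0)^d(j!)^{-1/q}$.
\end{lem}

\begin{proof}
In a uniform permutation, the expected number of $j$-tuples of distinct cycles with lengths $m_1,\dots,m_j$ is either $1/(m_1\cdots m_j)$ or $0$. So for any $\psi\ge0$, summing over sets $S$ of $j$ cycles,
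\begin{equation}\label{eq:cycles}
\E\sum_{|S|=j}\prod_{c\in S}\psi(|c|)\le\frac1{j!}\Bigl(\sum_{m\ge1}\frac{\psi(m)}m\Bigr)^j.
\end{equation}
Let $Y_j=\sum_{|S|=j}\prod_{c\in S}2^{-|c|}$ and $X=Y_1$. Then
\[
N_j\le2^dY_j,\qquad Y_j\le X^j/j!,\qquad \E Y_j\le1/j!.
\]
Put $P=qd$. Apply \eqref{eq:cycles} with $\psi(m)=P^{2^{-m}}-1\le2^{-m}P$, and sum over all $j\ge0$. This gives $\E P^X\le e^P$. Since $X^P\le(P/(e\log P))^PP^X$, we obtain $\|X\|_P\le P/\log P$. Thus $\|d+X\|_{qd}\le dt_0$, in a symmetric group of any degree.

Conditioned on containing $j$ specified cycles, $\sigma$ is uniform on the remaining points, and the specified cycles contribute at most $d$ to $X$. Since $j(q-1)\le qd$, the conditional expectation of $X^{j(q-1)}$ is at most $(dt_0)^{j(q-1)}$. Therefore
\[
\E Y_j^q\le\E\Bigl[Y_j\Bigl(\frac{X^j}{j!}\Bigr)^{q-1}\Bigr]\le\frac1{j!}\Bigl(\frac{(dt_0)^j}{j!}\Bigr)^{q-1}\le\frac{(et_0)^{dq}}{j!}.\qedhere
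\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Lemmas \ref{lem:words} and \ref{lem:moments} and \eqref{eq:chain} give
\[
\|\chi\|_q\le C^d\sum_{j=0}^dF_j\|N_j\|_q\le C^dt_0^d\Phi.
\]
If $q\le\log d$, then $t_0\le2\le2t$ and we are done. If $q>\log d$, then $(d!)^{1/q}\le e^d$, so we also have $\|\chi\|_q\le\chi(1)\le\binom nd\dim\mu\le e^{2d}(n/d)^d\Phi$.
\end{proof}

\begin{proof}[Proof of the lower bound]
If $N>d$, then with probability at least $1/(10d)$ all the cycles of a uniform element of $S_N$ are longer than $d$ \cite[Proposition 4.2]{LM}. Given $\tau\in S_n$ with $f_m$ cycles of length $m$, put $Z(\tau)=\prod_{m\le d}m^{f_m}f_m!$. It follows that with probability at least $1/(10dZ(\tau))$, a uniform permutation has exactly $f_m$ cycles of length $m$ for every $m\le d$. By Lemma \ref{lem:expand},
\begin{equation}\label{eq:lower}
\|\chi\|_q\ge(10dZ(\tau))^{-1/q}\,|\chi(\tau)|.
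\end{equation}

Suppose that $t\le10$. Given $j\le d$, take $\tau=\sigma_{s(j)}$. The $h_i$ are distinct, and $h_s=1$ forces $d_s=0$. So $Z(\tau)\le d^rj!\le C^dj!$. By \eqref{eq:inner}, \eqref{eq:chain} and \eqref{eq:lower}, we have $\|\chi\|_q\ge C^{-d}F_j(j!)^{-1/q}$. Maximizing over $j$ gives the result.

Suppose that $t>10$, and put $\ell=\lfloor td/2\rfloor$. Then $5d\le\ell\le n/2$ and $\ell\le qd/\log(qd)\le(qd)^2$, so $\ell!\le e^{2qd}$. Take $\tau$ to be an $(n-\ell)$-cycle, so that $Z(\tau)=\ell!$. By \eqref{eq:test} and \eqref{eq:lower},
\[
\|\chi\|_q\ge C^{-d}t^d\dim\mu\ge C^{-d}t^d\Phi.\qedhere
\]
\end{proof}

\end{document}
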